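# Tight Types for Fully Lazy Evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesner, Peyrot and Ventura showed that non-idempotent intersection types characterise termination of their fully lazy call-by-need strategy and bound its number of β-steps from above. They left open whether types can measure the strategy exactly. We give a syntax-directed type system that does so. On open as well as closed terms, every tight derivation computes the exact numbers of β-steps, splitting steps and substitution steps. The typing rules do not mention skeletons. Using the system, we prove that the strategy takes exactly as many β-steps as a shortest weak reduction to weak head normal form. We also bound the gap to call-by-name and the total length of evaluation.

## 1. Introduction

Fully lazy evaluation [16] refines call-by-need. Before an abstraction is copied, it is split into its *skeleton*, which is copied, and its *maximal free expressions* (MFEs), which stay shared. Kesner, Peyrot and Ventura [13] formalise this by node replication, as a strategy $\mathsf{flneed}$ with three rules: $\mathsf{dB}$ (β-step), $\mathsf{spl}$ (splitting) and $\mathsf{ls}$ (linear substitution).

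### Previous results

The main theorem of [13] says that a term normalises under $\mathsf{flneed}$ iff it normalises under call-by-name iff it is typable in a system $\cap R$. A derivation also gives an upper bound on the number of $\mathsf{dB}$-steps. The same number bounds call-by-name, so it can be exponentially too large (see Section 6). The conclusion of [13] asks for *tight* types for $\mathsf{flneed}$, which give exact counts, and notes that this "does not seem evident in our node replication framework".

Exact type systems are known for call-by-name [10, 1] and for ordinary call-by-need, on closed terms [2] and on open terms [14]. They do not measure full laziness. Indeed, Accattoli, Magliocca, Peyrot and Sacerdoti Coen [3] show that a minor variant of $\mathsf{flneed}$ can be exponentially faster than ordinary call-by-need. To our knowledge, no exact type system was known for any fully lazy strategy.

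Building on [6], Balabonski proved that the classical implementations of full laziness all perform the same number of β-steps [4]. He also proved that evaluation with sharing matches the shortest unshared weak reduction [5]. Whether his analysis covers $\mathsf{flneed}$ is a second question raised in [13].

### New results

If $t$ normalises under $\mathsf{flneed}$, let $\mathrm{cost}(t)=(b(t),s(t),\ell(t))$ be the numbers of $\mathsf{dB}$-, $\mathsf{spl}$- and $\mathsf{ls}$-steps in its evaluation. Otherwise put $b(t)=\infty$. Section 3 defines judgements $\Gamma\vdash^c t:\sigma$ with $c\in\mathbb N^3$. It also defines tightness, which depends only on $\Gamma$ and $\sigma$.

**Theorem A (exactness).** *A term $t$, open or closed, normalises under $\mathsf{flneed}$ iff it has a type iff it has a tight derivation. Every derivation of $\Gamma\vdash^c t:\sigma$ satisfies $c\ge\mathrm{cost}(t)$ componentwise, and every tight derivation satisfies $c=\mathrm{cost}(t)$.*

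This solves the tight-types problem of [13].

For a pure λ-term $p$, let $\mathrm{opt}(p)$ be the least length of a reduction from $p$ to a weak head normal form in the confluent weak λ-calculus [9, 15]. Let $\mathrm{wh}(p)$ be the length of its weak head reduction. The latter is the number of $\mathsf{dB}$-steps of the call-by-name strategy of [13, §4.1]. Both quantities may be infinite.

**Theorem B (optimality).** *For every pure term $p$, $b(p)=\mathrm{opt}(p)$.*

This form of optimality is due to Balabonski. What is new is that it holds for $\mathsf{flneed}$, and that $\mathrm{opt}$ is read off from any tight derivation. Our proof does not use his labelled calculi.

**Theorem C (comparison).** *Let $p$ be pure and $b=b(p)$.*

1. *$b\le\mathrm{wh}(p)\le 2^b-1$.*
2. *If $p$ is closed and $b<\infty$, then $s(p)\le\ell(p)\le b(b+1)/2$. So evaluation takes at most $b(b+2)$ steps in total, whatever the size of $p$.*

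*Exponential growth in (1) and quadratic growth in (2) both occur.*

For pure terms, (1) is a quantitative form of the termination equivalence in [13].

### The idea

The type of an abstraction is a tree recording how it is split and copied. Its body is typed once, with one type for each leaf of the tree. When a subterm does not mention the bound variable, the types requested at the leaves are folded back along the tree into a single type. That subterm is therefore paid for once.

Several ingredients are borrowed. Tightness comes from [1], and typing an argument once with a multiset from [11, 2]. Nested multisets occur as types in [8], and indexed families of types in [7]. Our rule $(\mathsf{exit})$ resembles the end-of-scope operator of [12]. The proof of Theorem B uses a typed version of innermost needed reduction [5].

## 2. The strategy

Pure terms are $p,q,r::=x\mid\lambda x.p\mid pq$, and values are $v::=\lambda x.p$. Terms, list contexts and need contexts are
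$$t,u::=x\mid v\mid tu\mid t[x/u]\mid t[x/\!\!/v],$$
$$L::=\Diamond\mid L[x\triangleleft u],\qquad N::=\Diamond\mid Nt\mid N[x\triangleleft u]\mid N\langle\!\langle x\rangle\!\rangle[x/N].$$
A *cut* $[x\triangleleft u]$ is an explicit substitution $[x/u]$ or a distributor $[x/\!\!/u]$. Both bind $x$. We write $N\langle u\rangle$ for plugging, and $N\langle\!\langle u\rangle\!\rangle$ when $N$ captures no free variable of $u$. Terms are taken up to α-conversion, and $p\{x/q\}$ is the capture-avoiding substitution of $q$ for $x$.

The syntax of [13] also allows cuts inside a distributor. The strategy neither creates such distributors nor has a rule for them, so we omit them.

**Skeletons.** Let $\theta$ be a set of variables. If $\mathrm{fv}(p)\cap\theta=\emptyset$, then $\mathrm{sk}_\theta(p)$ is a fresh variable, which *stands for* $p$. Otherwise
$$\mathrm{sk}_\theta(x)=x,\qquad \mathrm{sk}_\theta(\lambda x.p)=\lambda x.\mathrm{sk}_{\theta\cup\{x\}}(p),\qquad \mathrm{sk}_\theta(pq)=\mathrm{sk}_\theta(p)\,\mathrm{sk}_\theta(q).$$
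Let $p'=\mathrm{sk}_\theta(p)$, with fresh variables $z_1,\dots,z_m$ standing for $q_1,\dots,q_m$. The $q_h$ are the MFEs. Induction on $p$ gives three facts.

- **(S1)** Each $z_h$ occurs once in $p'$, $p=p'\{\bar z/\bar q\}$, and $\mathrm{fv}(q_h)\cap\theta=\emptyset$.
- **(S2)** $\mathrm{fv}(p')=(\mathrm{fv}(p)\cap\theta)\cup\{z_1,\dots,z_m\}$.
- **(S3)** $\mathrm{sk}_\theta(p')$ is $p'$ up to renaming the $z_h$, and its MFEs are $z_1,\dots,z_m$.

The skeleton of $v=\lambda y.p$ is $v'=\lambda y.\mathrm{sk}_{\{y\}}(p)$. We keep the notation $v',p',z_h,q_h$ throughout.

**Reduction.** The strategy $\mathsf{flneed}$ is the closure under need contexts of the following rules, applied without capture:
$$\begin{aligned}
L\langle\lambda x.p\rangle u&\ \mapsto_{\mathsf{dB}}\ L\langle p[x/u]\rangle,\\
N\langle\!\langle x\rangle\!\rangle[x/L\langle v\rangle]&\ \mapsto_{\mathsf{spl}}\ L\big\langle N\langle\!\langle x\rangle\!\rangle[x/\!\!/v'][z_1/q_1]\cdots[z_m/q_m]\big\rangle,\\
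N\langle\!\langle x\rangle\!\rangle[x/\!\!/v]&\ \mapsto_{\mathsf{ls}}\ N\langle\!\langle v\rangle\!\rangle[x/\!\!/v].
\end{aligned}$$
In [13, §4.2], the side condition of $\mathsf{spl}$ computes $v'$ and the $q_h$ by node replication. It is proved there that this yields the skeleton and MFEs above, and that the strategy is deterministic.

**Lemma 1.** *Every normal form is an* answer *$L\langle v\rangle$ or a* stuck term *$N\langle\!\langle x\rangle\!\rangle$.*

*Proof.* We show by induction that every term is an answer, stuck, or reducible. Variables and values are immediate. If $t$ is stuck or reducible, so is $tu$. If $t$ is an answer, $tu$ is a $\mathsf{dB}$-redex.

The term $t[y\triangleleft u]$ inherits the status of $t$ unless $t=N\langle\!\langle y\rangle\!\rangle$. In that case a distributor gives an $\mathsf{ls}$-redex. An explicit substitution gives an $\mathsf{spl}$-redex if $u$ is an answer, and otherwise the term inherits the status of $u$. ∎

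## 3. The type system

### 3.1 Types and shapes

Types are
$$\sigma,\tau::=\mathsf a\mid M\to\sigma\mid[\sigma_1,\dots,\sigma_n]\quad(n\ge1),$$
where $M$ is a finite, possibly empty, multiset of types. The types $\mathsf a$ and $M\to\sigma$ are *linear*. Multiset union is written $+$. The empty multiset is written $0$, and it is not a type.

A *demand* is a type or $0$. In an expression $[A_1,\dots,A_n]$ built from demands, entries equal to $0$ are dropped, so $[0]=0$. Multisets are never flattened, so $[[\sigma]]\ne[\sigma]\ne\sigma$.

Informally, a value of type $\mathsf a$ is the final result, and a value of type $M\to\sigma$ is applied. A value of type $[\sigma_1,\dots,\sigma_n]$ is split once and copied $n$ times, the $i$-th copy being used as $\sigma_i$. Accordingly, the *weight* of a demand is
$$\|0\|=\|\mathsf a\|=(0,0,0),\quad \|M\to\sigma\|=(1,0,0),\quad \|[\sigma_1,\dots,\sigma_n]\|=(0,1,n)+\sum_i\|\sigma_i\|.$$
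The weight of a family of demands is the sum of their weights.

A *shape* is either empty or an unordered tree $S::=j\mid[S_1,\dots,S_n]$, with $n\ge1$, whose leaves carry distinct labels $j$. Given demands $D=(D_j)_j$, the demand $S(D)$ is obtained by writing $D_j$ in place of each label $j$. The empty shape gives $0$. For example, $S=[[1,2],[3]]$ and $D=(\sigma,\tau,0)$ give $S(D)=[[\sigma,\tau]]$.

Every demand equals $S(B)$ for a shape $S$ and a family $B$ of linear types. This presentation is unique up to renaming labels.

### 3.2 Judgements and rules

A *stack* is a list $\Theta=(y_1,\mathbf S^1)\cdots(y_k,\mathbf S^k)$ with $k\ge0$ and distinct variables $y_g$. It determines index sets $I_0,\dots,I_k$ as follows. The set $I_0$ is a singleton. Each $\mathbf S^g$ is an $I_{g-1}$-indexed family of shapes with disjoint label sets, and $I_g$ is the union of these label sets. For $\mathbf S=(S_i)_i$ we write $\mathbf S(A)=(S_i(A))_i$.

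An *environment* over $\Theta$ assigns to $y_g$ an $I_g$-indexed family of multisets. To every other variable it assigns a single multiset, almost always $0$. Environments are added pointwise. The notation $\Gamma,x:M$ presupposes that $\Gamma(x)$ is zero.

A judgement has the form $\Theta;\Gamma\vdash^c t:A$, where $c\in\mathbb N^3$ and $A$ is an $I_k$-indexed family of demands. The term $t$ is pure unless $\Theta$ is empty. We omit an empty stack, and then $A$ is a single demand.

$$\frac{\Theta;\Gamma\vdash^c p:\mathbf S(A)\qquad y\notin\mathrm{fv}(p)}{\Theta(y,\mathbf S);\Gamma\vdash^c p:A}\ (\mathsf{exit})
\qquad\qquad
\frac{}{\Theta;\,x:([A_i])_i\vdash^{0}x:A}\ (\mathsf{var})$$

$$\frac{\Theta;\Gamma\vdash^c t:(M_i\to A_i)_i\qquad\Theta;\Delta\vdash^d u:(M_i)_i}{\Theta;\Gamma+\Delta\vdash^{c+d}tu:A}\ (\mathsf{app})$$

$$\frac{\Theta(y,\mathbf S);\ \Gamma,y:(M_j)_j\vdash^c p:A\qquad B_j=M_j\to A_j}{\Theta;\Gamma\vdash^{c+\|\mathbf S(B)\|}\lambda y.p:\mathbf S(B)}\ (\mathsf{abs})$$

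$$\frac{\Gamma,x:M\vdash^c t:A\qquad\Delta\vdash^d u:M}{\Gamma+\Delta\vdash^{c+d}t[x/u]:A}\ (\mathsf{sub})$$

$$\frac{\Gamma,x:[\sigma_1,\dots,\sigma_n]\vdash^c t:A\qquad(\Delta_i\vdash^{d_i}v:\sigma_i)_{1\le i\le n}\qquad n\ge 0}{\Gamma+\sum_i\Delta_i\vdash^{c+\sum_id_i+(0,0,n)}t[x/\!\!/v]:A}\ (\mathsf{dist})$$

Three conventions complete the rules.

- In $(\mathsf{exit})$, the entry of $y$ is zero in both environments.
- The rules $(\mathsf{var})$, $(\mathsf{app})$ and $(\mathsf{abs})$ apply only when $(\mathsf{exit})$ does not, that is, when $\Theta$ is empty or its last variable is free in the term being typed.
- In $(\mathsf{app})$ and $(\mathsf{abs})$, an index with $A_i=0$ must have $M_i=0$. At such an index, $M_i\to A_i$ is read as $0$ in $(\mathsf{app})$ and as $\mathsf a$ in $(\mathsf{abs})$.

Thus the stack and the term determine the last rule. Each constructor of a pure term is typed exactly once.

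**Tightness.** *Thin* types are $\nu::=\mathsf a\mid 0\to\nu\mid[\nu]$. A derivation of $\Gamma\vdash^c t:\mathsf a$ is *tight* if every element of every $\Gamma(x)$ is thin. For closed terms this simply means a derivation of $\vdash^c t:\mathsf a$.

**Example.** Let $I=\lambda x.x$ and $t=(\lambda f.f(fI))(\lambda y.IIy)$. Put $\mathsf a_0=\mathsf a$ and $\mathsf a_{k+1}=[\mathsf a_k]$.

Give $\lambda y.IIy$ the type $F=[\mathsf a_2\to\mathsf a_0,\ \mathsf a_4\to\mathsf a_2]$, with shape $[1,2]$. In its body, $II$ gets the family $(\mathsf a_1\to\mathsf a_0,\ \mathsf a_3\to\mathsf a_2)$. By $(\mathsf{exit})$, it is typed once, with $E=[\mathsf a_1\to\mathsf a_0,\ \mathsf a_3\to\mathsf a_2]$. The five abstractions are typed as follows.

| abstraction | type | weight |
|---|---|---|
| $\lambda f.f(fI)$ | $F\to\mathsf a$ | $(1,0,0)$ |
| $I$ in $fI$ | $\mathsf a_4$ | $(0,4,4)$ |
| $\lambda y.IIy$ | $F$ | $(2,1,2)$ |
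| left $I$ in $II$ | $[E]\to E$ | $(1,0,0)$ |
| right $I$ in $II$ | $[E]$ | $(2,2,3)$ |

The total is $(6,7,9)$, which is $\mathrm{cost}(t)$. Ordinary call-by-need takes seven β-steps.

### 3.3 Structure of derivations

**Lemma 2.** *(a) If $\Theta;\Gamma\vdash^c t:A$ and $x\notin\mathrm{fv}(t)$, then $\Gamma(x)$ is zero.*

*(b) If all $A_i$ are $0$, then $\Theta;\Gamma\vdash^c t:A$ is derivable iff $\Gamma=0$ and $c=0$.*

*Proof.* Part (a) and the forward direction of (b) are inductions on the derivation. For $(\mathsf{abs})$ in (b), note that $\mathbf S(B)$ is zero only if all shapes are empty, and then the premise has the empty family. For the converse of (b), choose every shape empty and every demand $0$. ∎

We use Lemma 2(a) without further mention. We abbreviate $z_1:[D_1],\dots,z_m:[D_m]$ to $\bar z:[\bar D]$.

**Lemma 3 (substitution).** *Let $p,q_1,\dots,q_m$ be pure. Let $z_1,\dots,z_m$ be distinct variables, each occurring free exactly once in $p$ and in no $q_h$. Then $\Gamma\vdash^c p\{\bar z/\bar q\}:A$ iff there are demands $D_h$ and derivations*
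$$\Gamma_0,\bar z:[\bar D]\vdash^{c_0}p:A,\qquad \Gamma_h\vdash^{c_h}q_h:D_h\quad(1\le h\le m),$$
*with $\Gamma=\sum_{h\ge0}\Gamma_h$ and $c=\sum_{h\ge0}c_h$.*

*Proof.* Choose the bound variables of $p$ away from $\bar z$ and from the free variables of the $q_h$. Along the path to an occurrence of $z_h$, only bound variables of $p$ are on the stack. The substitution does not change which subterms they are free in. So the same rules apply along this path in $p$ and in $p\{\bar z/\bar q\}$.

At the end of the path, $(\mathsf{exit})$ applies until the stack is empty. There one derivation has an axiom $z_h:[D_h]\vdash^0z_h:D_h$, and the other has a derivation of $q_h:D_h$. The rules on the path only add up costs and the entries of non-stack variables. Hence each of these subderivations can be exchanged for the other. ∎

The next lemma shows that $(\mathsf{exit})$ finds the skeleton.

Let $\Theta=(y,S)\Theta'$ be a nonempty stack with set of variables $\theta$, and let $J$ be the set of labels of $S$. Call the labels of a shape $S^g_i$ the children of the index $i$. Then each index in $I_1,\dots,I_k$ descends from a unique $j\in J$, where $j$ counts as its own descendant. We use the following notation.

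- $\Theta_j$ is $\Theta'$ restricted to the descendants of $j$, with $\{j\}$ in the role of $I_0$.
- $A|j$ is the restriction of a family $A$ to the descendants of $j$.
- $\Gamma|j$ is the restriction of $\Gamma$ to the variables in $\theta$ and the descendants of $j$.
- $\Gamma^\circ$ is the restriction of $\Gamma$ to the variables outside $\theta$.

**Lemma 4 (slicing).** *Let $p'=\mathrm{sk}_\theta(p)$, with $z_h$ standing for $q_h$. Then $\Theta;\Gamma\vdash^c p:A$ iff there are families of demands $D_h=(D_{h,j})_{j\in J}$ and derivations*
$$\Theta_j;\ \Gamma|j,\ (z_h:[D_{h,j}])_h\vdash^{c_j}p':A|j\quad(j\in J),\qquad\Gamma_h\vdash^{d_h}q_h:S(D_h)\quad(1\le h\le m),$$
*with $\Gamma^\circ=\sum_h\Gamma_h$ and $c=\sum_jc_j+\sum_hd_h$. From left to right, the derivations for the $q_h$ are subderivations of the given one.*

*Proof.* Call the judgements for $p'$ the *slices*. We use induction on the size of $p$ and then on the length of $\Theta$. Let $x$ be the last variable of $\Theta$.

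*Case 1: $x\notin\mathrm{fv}(p)$ and $\Theta=(y,S)$.* Then $p'=z_1$ and $q_1=p$. By $(\mathsf{exit})$, the left side says that $\Gamma(y)$ is zero and $\Gamma^\circ\vdash^c p:S(A)$. The slices are instances of $(\mathsf{var})$ at the empty stack. They say that $\Gamma|j=0$, $c_j=0$ and $D_{1,j}=A_j$ for all $j$. So the two sides agree.

*Case 2: $x\notin\mathrm{fv}(p)$ and $\Theta$ has length at least 2.* Then $x\notin\mathrm{fv}(p')$ by (S2), and $p'=\mathrm{sk}_{\theta\setminus\{x\}}(p)$. The last rule is $(\mathsf{exit})$, both on the left and in every slice. The operation $A\mapsto\mathbf S^k(A)$ commutes with restriction to the descendants of $j$. Apply the induction hypothesis to the shorter stack.

*Case 3: $x\in\mathrm{fv}(p)$.* Then $p'$ has the same top constructor as $p$, and $x\in\mathrm{fv}(p')$. Each $\Theta_j$ is empty or ends with $x$. So the same rule applies on the left and in every slice.

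- For $(\mathsf{var})$ we have $p=p'=x$ and $m=0$. Both sides say that $\Gamma=x:([A_i])_i$ and $c=0$.
- For $(\mathsf{app})$, choosing the family $(M_i)_i$ is the same as choosing all its restrictions, and the rule constrains each index separately. Each $z_h$ occurs in just one immediate subterm of $p'$, so only that premise contributes to its entry. Apply the induction hypothesis to both subterms, and add environments and costs.
- For $(\mathsf{abs})$, choosing a shape for every index is the same as doing so in each slice, after renaming labels apart. The weight added by the rule is a sum over indices, so it is the sum of the weights added in the slices. Apply the induction hypothesis to the body, with the extended stack. ∎

Let $v=\lambda y.p$ have skeleton $\lambda y.p'$. A *use* of $v$ is a triple $(B,\bar D,e)$ of one of two kinds:

- $B=\mathsf a$, all $D_h$ are $0$, and $e=0$;
- $B=M\to\sigma$, and $y:M,\bar z:[\bar D]\vdash^e p':\sigma$ is derivable.

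**Lemma 5 (values).** *Let $S$ be a shape and $B$ a family of linear types. Then $\Gamma\vdash^c v:S(B)$ iff there are a use $(B_j,(D_{h,j})_h,e_j)$ for each label $j$, and derivations $\Gamma_h\vdash^{d_h}q_h:S(D_h)$, such that*
$$\Gamma=\sum_h\Gamma_h,\qquad c=\|S(B)\|+\sum_je_j+\sum_hd_h .$$

*Proof.* The last rule is $(\mathsf{abs})$, with shape $S$ and family $B$ up to renaming labels. Apply Lemma 4 to its premise, with $\Theta=(y,S)$. For labels with $B_j=\mathsf a$, use Lemma 2(b). ∎

**Corollary 6.**

1. *$\Gamma\vdash^c v:\mathsf a$ iff $\Gamma=0$ and $c=0$.*
2. *$\Gamma\vdash^c\lambda y.p:M\to\sigma$ iff $\Gamma,y:M\vdash^{c-(1,0,0)}p:\sigma$.*
3. *For $n\ge1$, $\Gamma\vdash^c v:[\sigma_1,\dots,\sigma_n]$ iff there are derivations*
$$(z_h:M_{h,i})_h\vdash^{c_i}v':\sigma_i\quad(1\le i\le n),\qquad\Gamma_h\vdash^{d_h}q_h:\textstyle\sum_iM_{h,i}\quad(1\le h\le m),$$
*with $\Gamma=\sum_h\Gamma_h$ and $c=(0,1,n)+\sum_ic_i+\sum_hd_h$.*

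*Proof.* For (1) and (2), take $S$ to be a single label in Lemma 5. For (2), then apply Lemma 3 to $p=p'\{\bar z/\bar q\}$, using (S1) and (S2).

For (3), write $\sigma_i=S_i(B)$ with disjoint label sets, and put $S=[S_1,\dots,S_n]$. By (S3), $v'$ has the same uses as $v$, and its MFEs are the variables $z_h$. By Lemma 5 and $(\mathsf{var})$, a typing of $v':\sigma_i$ therefore amounts to a use for each label of $S_i$. Its environment is given by $M_{h,i}=[S_i(D_h)]$, and its cost is $\|\sigma_i\|+\sum_{j\in S_i}e_j$. Now
$$\textstyle\sum_i[S_i(D_h)]=S(D_h),\qquad\|S(B)\|=(0,1,n)+\sum_i\|\sigma_i\|.$$
So the right side of (3) is the condition of Lemma 5 for $v:S(B)$. ∎

## 4. Exactness

**Lemma 7 (need contexts).** *Let $\Phi$ derive $\Gamma\vdash^c N\langle u\rangle:\sigma$.*

1. *$\Phi$ has exactly one subderivation $\Delta\vdash^d u:\tau$ for the displayed $u$, and $\tau\ne0$.*
2. *If $u$ is a variable $x$ not captured by $N$, then $\tau\in\Gamma(x)$.*
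3. *Suppose $\Delta'\vdash^{d'}u':\tau$, where $\Delta'$ agrees with $\Delta$ on the variables that $N$ binds around its hole. Replacing the subderivation gives $\Gamma+\Delta'-\Delta\vdash^{c+d'-d}N\langle u'\rangle:\sigma$.*

*Proof.* By induction on $N$. The case $\Diamond$ is immediate. For $N't$ and $N'[y\triangleleft t]$, the left premise gives $N'\langle u\rangle$ a nonzero demand, so the induction hypothesis applies.

For $N_1\langle\!\langle y\rangle\!\rangle[y/N_2]$, part (2) for $N_1$ shows that the multiset $M$ of $y$ is nonempty. So $M$ is a type, and the induction hypothesis applies to the premise $N_2\langle u\rangle:M$.

In each case the last rule adds the costs of its premises, and adds their environments on all variables it does not bind. This gives (2) and (3). ∎

Put $e_{\mathsf{dB}}=(1,0,0)$, $e_{\mathsf{spl}}=(0,1,0)$ and $e_{\mathsf{ls}}=(0,0,1)$.

**Proposition 8 (exact subject reduction and expansion).** *Let $t\to t'$ be an $\mathsf{flneed}$-step by rule $\rho$. Then $\Gamma\vdash^c t:\sigma$ iff $\Gamma\vdash^{c-e_\rho}t':\sigma$.*

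*Proof.* By Lemma 7 it suffices to treat root steps.

If $y\notin\mathrm{fv}(u)$, derivations of $(t_1[y\triangleleft t_2])\,u$ and of $(t_1u)[y\triangleleft t_2]$ are built from the same premises for $t_1$, $t_2$ and $u$. They have the same environment, demand and cost. The same holds for $u[x/t_1[y\triangleleft t_2]]$ and $u[x/t_1][y\triangleleft t_2]$. So the list context $L$ in a redex can be moved outside without changing the derivable judgements. Since $L$ is a need context, Lemma 7 lets us assume $L=\Diamond$.

*Rule $\mathsf{dB}$.* By $(\mathsf{app})$ and Corollary 6(2), typing $(\lambda x.p)u$ with $\sigma$ amounts to giving $\Gamma_1,x:M\vdash p:\sigma$ and $\Gamma_2\vdash u:M$, at extra cost $(1,0,0)$. These are the premises of $(\mathsf{sub})$ for $p[x/u]$, which has no extra cost.

*Rule $\mathsf{spl}$.* A derivation of either side contains a derivation of $\Gamma_0,x:[\sigma_1,\dots,\sigma_n]\vdash N\langle\!\langle x\rangle\!\rangle:\sigma$, and $n\ge1$ by Lemma 7(2). For the redex, the remaining premise is $v:[\sigma_1,\dots,\sigma_n]$. For the reduct, the remaining premises of $(\mathsf{dist})$ and of the $m$ rules $(\mathsf{sub})$ are exactly those listed in Corollary 6(3). Beyond the costs of those premises, the redex pays $(0,1,n)$ and the reduct pays $(0,0,n)$.

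*Rule $\mathsf{ls}$.* In a derivation of $N\langle\!\langle x\rangle\!\rangle[x/\!\!/v]$, the displayed $x$ has a type $\tau$ belonging to the multiset of $x$. So $(\mathsf{dist})$ has a premise $v:\tau$. Move this premise into the hole by Lemma 7(3). As $x\notin\mathrm{fv}(v)$, the multiset of $x$ loses exactly one $\tau$. We get a derivation of the reduct with the same environment and with cost smaller by $(0,0,1)$.

Conversely, in a derivation of the reduct, the copy of $v$ in the hole has a type $\tau\ne0$. Replace its subderivation by the axiom for $x:\tau$, and make it a new premise of $(\mathsf{dist})$. ∎

**Lemma 9.** *Every normal form has a tight derivation, and all its tight derivations have cost $0$.*

*Proof.* We use Lemma 1. For an answer, Corollary 6(1) and Lemma 2(b) give, by induction on $L$, that $\Gamma\vdash^c L\langle v\rangle:\mathsf a$ iff $\Gamma=0$ and $c=0$.

For stuck terms we prove two claims by induction on $N$.

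(i) For every thin $\sigma$ there is a thin $\nu$ with $x:[\nu]\vdash^0N\langle\!\langle x\rangle\!\rangle:\sigma$.

(ii) If a derivation of $\Gamma\vdash^cN\langle\!\langle x\rangle\!\rangle:\sigma$ gives the displayed $x$ a thin type $\nu$, then $\sigma$ is thin, $\Gamma=x:[\nu]$ and $c=0$.

Both are clear for $\Diamond$.

For $N'u$, claim (i) follows by typing $N'\langle\!\langle x\rangle\!\rangle$ with $0\to\sigma$ and $u$ with $0$. In (ii), the type $M\to\sigma$ of $N'\langle\!\langle x\rangle\!\rangle$ is thin by induction. So $\sigma$ is thin and $M=0$, and $u$ contributes nothing by Lemma 2(b).

For $N'[y\triangleleft u]$, the multiset of $y$ is $0$ by induction in both claims, so the cut contributes nothing.

Finally let $N=N_1\langle\!\langle y\rangle\!\rangle[y/N_2]$. For (i), induction gives $y:[\nu']\vdash^0N_1\langle\!\langle y\rangle\!\rangle:\sigma$. Then apply (i) to $N_2$ with the thin type $[\nu']$. For (ii), the multiset $M$ of $y$ is nonempty by Lemma 7. By (ii) for $N_2$, we have $M=[\nu']$ with $\nu'$ thin, and the right premise has environment $x:[\nu]$ and cost $0$. By Lemma 7(2) the displayed $y$ has type $\nu'$. Claim (ii) for $N_1$ concludes.

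Claim (i) with $\sigma=\mathsf a$ gives a tight derivation. In any tight derivation the type of the displayed $x$ lies in $\Gamma(x)$. It is therefore thin, and (ii) gives cost $0$. ∎

**Proof of Theorem A.** Suppose $\Gamma\vdash^c t:\sigma$. By Proposition 8, each step by rule $\rho$ subtracts $e_\rho$ from the cost, which stays in $\mathbb N^3$. So $t$ reaches a normal form $u$, and $\Gamma\vdash^{c-\mathrm{cost}(t)}u:\sigma$. Hence $c\ge\mathrm{cost}(t)$. If the first derivation is tight, so is the last, and Lemma 9 gives $c=\mathrm{cost}(t)$.

Conversely, if $t$ normalises, its normal form has a tight derivation by Lemma 9. Proposition 8 carries it back to $t$. ∎

## 5. Optimality

In this section all terms are pure. An occurrence of $q$ in $p=C\langle q\rangle$ is *free* if $C$ binds no free variable of $q$. A free subterm of a free subterm is free. *Weak reduction* $\to_{\mathrm{wk}}$ contracts a free occurrence of a β-redex, possibly under abstractions. A *weak head normal form* (whnf) is an abstraction or a *neutral* term $xq_1\cdots q_k$.

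Derivations are taken at the empty stack. Their environments are arbitrary, and we mostly omit them. We write $\beta(\Phi)$ for the first component of the cost of $\Phi$. A neutral term has every type $\sigma$ at cost $0$: give its head the type $0\to\cdots\to0\to\sigma$.

Let $q$ be a free subterm of $p=C\langle q\rangle$. By Lemma 3 applied to $C\langle z\rangle$, a derivation of $p$ has a subderivation $q:D$ at the empty stack. It can be replaced by any derivation of $q':D$ with $\mathrm{fv}(q')\subseteq\mathrm{fv}(q)$, and the cost changes by the difference. Call the occurrence *live* if $D\ne0$.

A derivation is *quiet* if no free redex is live. Its subderivations at free subterms are then quiet too. If a term has a type and is not a whnf, its head redex is live by $(\mathsf{app})$. Hence **a term with a quiet derivation of a type is a whnf**.

We need two comparisons.

**(V) Values.** Let $\sigma_i=S_i(B)$ for $1\le i\le n$, with disjoint label sets and $n\ge1$. By Lemma 5, both one derivation of $v:[\sigma_1,\dots,\sigma_n]$ and a family of derivations $v:\sigma_i$ are given by a use for each label, together with derivations for the MFEs. Fix the uses and put $E_{h,i}=S_i(D_h)$.

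- The single derivation needs $q_h:[E_{h,1},\dots,E_{h,n}]$ for each $h$.
- The family needs $q_h:E_{h,i}$ for each $h$ and $i$.

Apart from the derivations for the MFEs, the cost of the single derivation exceeds the total cost of the family by exactly $(0,1,n)$.

**(R) Redexes.** Let $r_0$ be obtained from $r$ by renaming the free occurrences of $x$ to distinct fresh variables $z_1,\dots,z_n$. Apply Lemma 3 to $r=r_0\{\bar z/x,\dots,x\}$ and to $r\{x/q\}=r_0\{\bar z/q,\dots,q\}$, and use Corollary 6(2). Typing either $(\lambda x.r)q$ or $r\{x/q\}$ with $\sigma$ then amounts to a derivation $\Gamma_0,\bar z:[\bar D]\vdash r_0:\sigma$ together with:

- for the redex, one derivation of $q:[D_1,\dots,D_n]$, at extra cost $(1,0,0)$;
- for the contractum, derivations of $q:D_1,\ \dots,\ q:D_n$, at no extra cost.

**Lemma 10 (copying).** *If $\Phi$ is a quiet derivation of $q:[A_1,\dots,A_n]$, there are derivations $\Phi_i$ of $q:A_i$ with $\sum_i\beta(\Phi_i)\le\beta(\Phi)$.*

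*Proof.* By induction on the size of $q$. Zero demands cost nothing, so assume that $n\ge1$ and all $A_i$ are types. Then $q$ is a whnf. If it is neutral, it has each $A_i$ at cost $0$. If it is a value, use (V). The derivations for its MFEs are subderivations of $\Phi$, hence quiet, and the induction hypothesis splits them. ∎

**Lemma 11 (descent).** *Let $\Phi_1,\dots,\Phi_k$ be derivations of $p$, not all quiet. Then there are a step $p\to_{\mathrm{wk}}p'$ and derivations $\Phi_i'$ of $p'$, with the same demands, such that $\sum_i\beta(\Phi'_i)<\sum_i\beta(\Phi_i)$.*

*Proof.* Among the free redexes that are live in some $\Phi_i$, choose one of least size, $(\lambda x.r)q$, and contract it.

If it is not live in $\Phi_i$, give the contractum the demand $0$. The cost is unchanged. If it is live in $\Phi_i$, the subderivation for $q$ is quiet by minimality. By (R) and Lemma 10, the contractum has the same type with $\beta$ smaller by at least one. ∎

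**Lemma 12 (merging and expansion).**

1. *If $\Phi_i$ derives $q:A_i$ for $1\le i\le k$, then $q:[A_1,\dots,A_k]$ has a derivation $\Phi$ with $\beta(\Phi)\le\sum_i\beta(\Phi_i)$.*
2. *If $p\to_{\mathrm{wk}}p'$ and $\Phi'$ derives $p':A$, then $p:A$ has a derivation $\Phi$ with $\beta(\Phi)\le\beta(\Phi')+1$.*

*Proof.* We first show that (2) for $\Phi'$ follows from the instances of (1) with $\sum_i\beta(\Phi_i)\le\beta(\Phi')$. The contractum is a free subterm of $p'$. If it is not live, give the redex the demand $0$. Otherwise decompose its derivation by (R), merge the derivations $q:D_i$ by (1), and rebuild the redex by (R).

We now prove (1) by induction on $n=\sum_i\beta(\Phi_i)$ and then on the size of $q$. We may discard zero demands and assume $k\ge1$.

- If $q$ is neutral, it has the required type at cost $0$.
- If $q$ is a value, use (V) and merge the derivations for each MFE. The induction hypothesis applies, because their total $\beta$ is at most $n$ and the MFEs are smaller than $q$.
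- Otherwise $q$ is not a whnf, so the $\Phi_i$ are not quiet. Lemma 11 gives $q\to_{\mathrm{wk}}q'$ and derivations of $q':A_i$ with total $\beta$ at most $n-1$. By induction they merge into a derivation $\Phi'$ with $\beta(\Phi')\le n-1$. Apply (2) to $\Phi'$. This uses (1) only for totals at most $n-1$, and gives a derivation for $q$ with $\beta\le n$. ∎

**Proof of Theorem B.** Suppose $p$ reaches a whnf in $k$ weak steps. The whnf has type $\mathsf a$ at cost $0$. By Lemma 12(2), $p:\mathsf a$ has a derivation with $\beta\le k$. Theorem A gives $b(p)\le k$. Thus $b(p)\le\mathrm{opt}(p)$.

Conversely, suppose $b(p)<\infty$. Take a tight derivation of $p$, which has $\beta=b(p)$. Apply Lemma 11 repeatedly to this single derivation. After at most $b(p)$ weak steps the derivation is quiet, so the term reached is a whnf. Thus $\mathrm{opt}(p)\le b(p)$. ∎

## 6. Proof of Theorem C

### Part (1)

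Weak head steps are weak steps, so $b(p)=\mathrm{opt}(p)\le\mathrm{wh}(p)$. For the upper bound it suffices, by Theorem B, to show that $p\to_{\mathrm{wk}}p'$ implies $\mathrm{wh}(p)\le2\,\mathrm{wh}(p')+1$.

Let $R$ be a redex with contractum $R'$, and let $z\notin\mathrm{fv}(R)$. We show that for every pure $P$ with $n=\mathrm{wh}(P\{z/R'\})<\infty$,
$$\mathrm{wh}(P\{z/R\})\le2n+1 .$$
The proof is by induction on $n$.

If $P=zP_1\cdots P_k$, put $P^+=R'P_1\cdots P_k$. One weak head step takes $P\{z/R\}$ to $P^+\{z/R\}$, and $P^+\{z/R'\}=P\{z/R'\}$. So at the price of one step we may assume that $P$ is not of this form.

If $P$ is now a whnf, both instances are whnfs and we are done. Otherwise $P$ has a weak head step, which both instances perform. By induction the total is at most $2+2(n-1)+1=2n+1$.

**The gap is exponential.** Let $t_0=I$ and $t_{k+1}=(\lambda x.xx)t_k$. Reducing from the inside gives $b(t_k)=\mathrm{opt}(t_k)\le2k$. Weak head reduction runs
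$$t_{k+1}\to t_kt_k\to^*It_k\to t_k\to^*I,$$
so $\mathrm{wh}(t_k)=2^{k+1}-2$. The bound that [13, §6] extracts from any $\cap R$-derivation also bounds call-by-name. On $t_k$ it is therefore at least $2^{k+1}-2$, while our tight derivations give at most $2k$.

### Part (2)

The cost of a derivation of a pure term is a sum of weights. In each weight, the second component is at most the third. So $s(p)\le\ell(p)$ by Theorem A.

Add a fourth component to the weight, counting leaves: it is $1$ on linear types and additive on multisets. Lemmas 2–5 use nothing about the weight of a demand except $\|0\|=0$, so they remain valid. The difference in (V) becomes $(0,1,n,0)$, and the extra cost in (R) becomes $(1,0,0,1)$. Write $\ell(\Phi)$ and $f(\Phi)$ for the third and fourth components of the cost of $\Phi$.

For closed $q$, the construction in Lemma 10 satisfies
$$f(\Phi)=\sum_if(\Phi_i),\qquad\ell(\Phi)\le\sum_i\ell(\Phi_i)+f(\Phi).\tag{$*$}$$
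This follows by the same induction. The MFEs of a closed value are closed, so the neutral case never arises. In the value case, (V) removes $n$ from the third component. Here $n$ is at most the number of leaves of $[A_1,\dots,A_n]$, and these leaves are counted in $f(\Phi)$ separately from those in the derivations for the MFEs.

Now start from a tight derivation $\Psi_0$ of the closed term $p$. As in the proof of Theorem B, Lemma 11 gives derivations $\Psi_0,\dots,\Psi_k$ with $k\le b$, where $\Psi_k$ types a closed whnf, hence an abstraction, with $\mathsf a$. Thus $f(\Psi_k)=1$ and $\ell(\Psi_k)=0$.

Free subterms of closed terms are closed, so (R) and $(*)$ give
$$f(\Psi_i)=f(\Psi_{i+1})+1,\qquad\ell(\Psi_i)\le\ell(\Psi_{i+1})+f(\Psi_{i+1}).$$
Hence $\ell(p)=\ell(\Psi_0)\le1+2+\dots+k\le b(b+1)/2$.

**The growth is quadratic.** Let $r_0=I$ and $r_{k+1}=\lambda x.r_k$. Let $\tau_0=\mathsf a$ and $\tau_{k+1}=0\to\tau_k$. Consider
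$$p_n=\big(\underbrace{I(I(\cdots(I}_{n}\ r_n)\cdots))\big)\ \underbrace{I\cdots I}_{n}.$$
Give the $n$ trailing arguments the demand $0$. Each of the other $n$ displayed identities then has a linear arrow type, and $r_n$ has the type $\tau_n$ enclosed in $n$ brackets. By $(\mathsf{abs})$ and $(\mathsf{exit})$, every $r_k$ with $0\le k\le n$ has the type $\tau_k$ enclosed in $n$ brackets. Summing weights and applying Theorem A gives
$$\mathrm{cost}(p_n)=\big(2n,\ n(n+1),\ n(n+1)\big).\qquad∎$$
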